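\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On surjunctivity of symbolic varieties via specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 14A10, 14A15, 37B10, 68Q80}
\keywords{cellular automaton, algebraic variety, closed image property, surjunctivity, reversibility, specialization}
\begin{abstract}
Ceccherini-Silberstein, Coornaert, and Phung proved that an injective cellular automaton over a locally residually finite group and an algebraic variety is surjective, provided that the variety is complete or that the algebraically closed ground field is uncountable. We give a short proof in which one construction serves for both cases. A maximal ideal provides a preimage over an extension field, and this preimage is then specialized to the ground field. No inverse limit theorem and no constructibility theorem is needed. We also obtain a short proof of the reversibility theorem of the same authors.
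\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the surjunctivity theorem of Ceccherini-Silberstein, Coornaert, and Phung~\cite{ccp} for cellular automata whose alphabet is an algebraic variety. We start with the notions needed to state it.
\par
Fix a group $G$ and a set $A$. The elements of $A^G$ are called \emph{configurations}. A map $\tau \colon A^G \to A^G$ is a \emph{cellular automaton} if it has the form
\begin{equation}
\label{e:local}
\tau(c)(g) = \mu\bigl((c(gm))_{m \in M}\bigr) \qquad (c \in A^G,\ g \in G)
\end{equation}
for some finite set $M \subset G$ and some map $\mu \colon A^M \to A$.
\par
Throughout, $K$ is an algebraically closed field of any characteristic. As in~\cite{ccp}, an \emph{algebraic variety} over $K$ is any $K$-scheme of finite type. It may be reducible, non-reduced, or non-separated. It is \emph{complete} if it is proper over $K$.

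\begin{definition}
\label{d:ca}
Let $X$ be an algebraic variety over $K$ and put $A \coloneqq X(K)$. A \emph{cellular automaton over $(G,X,K)$} is a map $\tau \colon A^G \to A^G$ of the form~\eqref{e:local} in which $\mu$ is induced by a $K$-morphism $f \colon X^M \to X$.
\end{definition}

A group is \emph{residually finite} if each of its finite subsets is mapped injectively to some finite quotient, and \emph{locally residually finite} if its finitely generated subgroups are residually finite. For finite alphabets, Lawton showed that injective cellular automata over residually finite groups are surjective (see~\cite{gottschalk}). Gromov~\cite{gromov} and Weiss~\cite{weiss} extended this to sofic groups, and a counter-example over a non-sofic group has recently been announced~\cite{openai}. Algebraic alphabets were introduced by Gromov, whose results over uncountable fields \cite[Sections~4.D and~4.E$'$]{gromov} are worked out for affine varieties in~\cite{cc-algebraic}. The theorem that concerns us is \cite[Theorem~1.2]{ccp}.

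\begin{theorem}
\label{t:surj}
Let $X$ be an algebraic variety over an algebraically closed field $K$, and assume that $X$ is complete or that $K$ is uncountable. If $G$ is a locally residually finite group, then every injective cellular automaton over $(G,X,K)$ is surjective.
\end{theorem}

For trivial $G$ this is a case of the Ax--Grothendieck theorem. In general, that theorem and Lawton's argument show quickly that any finitely many of the equations
\begin{equation}
\label{e:system}
\tau(c)(g) = d(g) \qquad (g \in G),
\end{equation}
where $d \in A^G$ is given, have a common solution $c$. We keep this step as it is in \cite{cc-algebraic,ccp}.
\par
The real work is to solve all the equations at once. In~\cite{ccp} this is done by two different arguments, each showing that an inverse limit of sets of partial solutions is non-empty. For complete $X$, the argument rests on Stone's theorem on inverse limits of quasi-compact spaces. For uncountable $K$, it combines Chevalley's constructibility theorem, a study of closed points of constructible sets, the countable intersection property \cite[Proposition~4.4]{cc-algebraic}, and a Mittag-Leffler argument. Inverse limits also underlie the categorical treatment in~\cite{cc-concrete}, the later closed mapping theorem in~\cite{ccp-invariant}, and Phung's extension of the uncountable case to surjunctive groups \cite[Theorem~B]{phung}.
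\par
We argue instead as follows. After pulling back to the disjoint union of finitely many affine charts of $X$, the equations~\eqref{e:system} generate an ideal in a single ring. This ideal is proper, so there is a solution over the residue field $L$ of a maximal ideal. If $K$ is uncountable, then $L = K$. If $X$ is complete, a place of $L$ carries the solution to $K$.
\par
The ingredients are all classical. The equality $L=K$ is Lang's Nullstellensatz in countably many variables~\cite{lang}, which we prove by the dimension count associated with Amitsur~\cite{amitsur}. Specializing points of complete varieties along places goes back to Weil and Chevalley. Our contribution is only to show that these facts, together with the passage to a union of charts, can replace the inverse limit arguments.
\par
A bijective cellular automaton is \emph{reversible} if its inverse is a cellular automaton. The same method gives \cite[Theorem~1.3]{ccp}.

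\begin{theorem}
\label{t:rev}
Let $X$ be an algebraic variety over an uncountable algebraically closed field $K$. For any group $G$, every bijective cellular automaton over $(G,X,K)$ is reversible.
\end{theorem}

Section~\ref{s:ca} records two formal properties of cellular automata. Sections~\ref{s:cip} and~\ref{s:surj} prove Theorem~\ref{t:surj}, and Section~\ref{s:rev} proves Theorem~\ref{t:rev}. An example in Section~\ref{s:example} shows that the descent from $L$ to $K$ needs some hypothesis. The three standard results that we quote are stated in Appendix~\ref{s:background}.

\section{Cellular automata}
\label{s:ca}

We keep the notation of Definition~\ref{d:ca}. We assume that $A \neq \varnothing$, since otherwise there is nothing to prove.

\subsection{Change of coefficients}
\label{ss:coefficients}
For a commutative $K$-algebra $T$, let $X(T)$ be the set of $K$-morphisms $\Spec(T) \to X$. The morphism $f$ induces a map $X(T)^M \to X(T)$, so that~\eqref{e:local} defines a map
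\[
\tau_T \colon X(T)^G \to X(T)^G,
\]
with $\tau_K = \tau$. The image in $X(T)^G$ of a configuration $d \in A^G$ is again written $d$. A $K$-algebra morphism $T \to T'$ induces a map $X(T)^G \to X(T')^G$, which sends $d$ to $d$ and intertwines $\tau_T$ with $\tau_{T'}$.

\subsection{Restriction to a subgroup}
\label{ss:restriction}
(Cf.~\cite{cc-induction}.) Let $H$ be the subgroup generated by $M$, and define $\sigma \colon A^H \to A^H$ by the same rule~\eqref{e:local}. Writing $c_g(h) \coloneqq c(gh)$ for $g \in G$ and $h \in H$, we have $\tau(c)_g = \sigma(c_g)$. A choice of representatives for the left cosets of $H$ therefore identifies $\tau$ with a product of copies of $\sigma$. In particular, $\tau$ is injective (resp.~surjective) exactly when $\sigma$ is.

\section{The closed image property}
\label{s:cip}

The next statement is \cite[Theorem~4.1]{ccp}. It says that $\tau(A^G)$ is closed in the prodiscrete topology.

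\begin{theorem}
\label{t:cip}
Let $G$ be any group and let $\tau$ be a cellular automaton over $(G,X,K)$, where $X$ is complete or $K$ is uncountable. Let $d \in A^G$. If any finitely many of the equations~\eqref{e:system} have a common solution in $A^G$, then $d \in \tau(A^G)$.
\end{theorem}

We first recall Lang's Nullstellensatz.

\begin{lemma}
\label{l:lang}
Suppose that $K$ is uncountable. If a field $L \supset K$ is countably generated as a $K$-algebra, then $L = K$.
\end{lemma}

\begin{proof}
The monomials in the generators span $L$, so $\dim_K L$ is countable. An element $t \in L \setminus K$ would be transcendental over $K$. The uncountably many fractions $1/(t-a)$, $a \in K$, would then be linearly independent, since their poles are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cip}]
By Subsection~\ref{ss:restriction}, the equations can be solved separately on each left coset of $H$. We may thus assume that $G$ is countable.
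\par
\smallskip
\emph{Step 1: a solution over an extension field.}
Let $V$ be the disjoint union of the members of a finite affine open cover of $X$, and let $p \colon V \to X$ be the natural morphism. Then $V = \Spec(B)$ for a finitely generated $K$-algebra $B$, and $p$ is surjective on $K$-points. Let $R \coloneqq \bigotimes_{g \in G} B$ be the commutative $K$-algebra presented by one copy of the generators and relations of $B$ for each $g \in G$. It is countably generated, and a $K$-algebra morphism $v \colon R \to T$ is the same thing as a configuration $v \in V(T)^G$.
\par
For $g \in G$, consider the composite
\[
\Spec(R) \longrightarrow V^M \xrightarrow{\ p^M\ } X^M \xrightarrow{\ f\ } X,
\]
where the first arrow is the projection onto the coordinates $gm$, $m \in M$. Its fiber over the closed point $d(g)$ is a closed subscheme of $\Spec(R)$, given by an ideal $I_g \subset R$. In other words, for every $K$-algebra morphism $v \colon R \to T$,
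\begin{equation}
\label{e:ideal}
v(I_g) = 0 \quad \Longleftrightarrow \quad \tau_T(p \circ v)(g) = d(g).
\end{equation}
\par
Let $\Omega \subset G$ be finite. The equations~\eqref{e:system} indexed by $\Omega$ have a solution in $A^G$, which lifts to some $v \in V(K)^G$. By~\eqref{e:ideal}, the morphism $v \colon R \to K$ vanishes on $\sum_{g \in \Omega} I_g$, so this ideal does not contain $1$. Hence $\sum_{g \in G} I_g$ does not contain $1$, and lies in a maximal ideal $\mathfrak{m}$. Applying~\eqref{e:ideal} to the quotient map $R \to L \coloneqq R/\mathfrak{m}$, we obtain
\[
c \in X(L)^G \quad \text{such that} \quad \tau_L(c) = d.
\]
\par
\emph{Step 2: specialization.}
If $K$ is uncountable, then $L = K$ by Lemma~\ref{l:lang}, and we are done.
\par
If $X$ is complete, take a valuation ring $\OO \supset K$ of $L$ with a $K$-algebra morphism $\OO \to K$ (Theorem~\ref{t:place}). The map $X(\OO) \to X(L)$ is bijective by the valuative criterion (Theorem~\ref{t:valuative}). By its surjectivity, $c$ comes from some $\widetilde{c} \in X(\OO)^G$, and by its injectivity, $\tau_\OO(\widetilde{c}) = d$. By Subsection~\ref{ss:coefficients}, the image of $\widetilde{c}$ in $X(K)^G$ is a preimage of $d$ under $\tau$.
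\end{proof}

\begin{remark}
Valuations can be avoided at the price of a separate argument for complete $X$, in the spirit of~\cite{cc-concrete}. Enumerate $G = \{g_1,g_2,\dots\}$. Suppose that $a_1,\dots,a_{n-1} \in A$ have been chosen so that each finite subsystem of~\eqref{e:system} has a solution with $c(g_i) = a_i$ for $i<n$. For a given subsystem, the values at $g_n$ of these solutions form a non-empty subset of $A$. This subset is Zariski closed, being a projection of a closed subset of a finite power of the complete variety. It shrinks as the subsystem grows, so by Noetherianity all these subsets share a point $a_n$. The configuration $g_n \mapsto a_n$ obtained by induction solves~\eqref{e:system}, because each equation involves only finitely many coordinates.
\end{remark}

\section{Surjunctivity}
\label{s:surj}

\begin{proof}[Proof of Theorem~\ref{t:surj}]
Let $\tau$ be injective. By Subsection~\ref{ss:restriction}, we may assume that $G$ is generated by $M$, and hence residually finite. Let $d \in A^G$ and let $\Omega \subset G$ be finite. Choose a morphism $\pi$ from $G$ onto a finite group $Q$ that is injective on $\Omega$. The formula
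\[
f_Q(u)(q) \coloneqq f\bigl((u(q\pi(m)))_{m \in M}\bigr) \qquad (q \in Q)
\]
defines an endomorphism $f_Q$ of the variety $X^Q$, and
\[
\tau(u \circ \pi) = f_Q(u) \circ \pi \quad \text{for all } u \in A^Q.
\]
As $\tau$ is injective and $\pi$ is onto, $f_Q$ is injective on $A^Q$. By the Ax--Grothendieck theorem (Theorem~\ref{t:ax}), it maps $A^Q$ onto $A^Q$. Since $\pi$ is injective on $\Omega$, there is thus $u \in A^Q$ with $f_Q(u)(\pi(g)) = d(g)$ for all $g \in \Omega$. Then $u \circ \pi$ solves the equations~\eqref{e:system} indexed by $\Omega$. As $\Omega$ was arbitrary, Theorem~\ref{t:cip} gives $d \in \tau(A^G)$.
\end{proof}

\begin{remark}
The proof also covers the variant \cite[Theorem~5.1(i)]{ccp}. There, $X$ and $f$ are defined over a field $k$, with $X$ complete or $k$ uncountable. Injectivity is assumed over some extension of $\overline{k}$, and surjectivity is asserted over every algebraically closed field $K \supset k$. In this setting $f_Q$ is defined over $k$ and injective on $\overline{k}$-points, so it becomes a surjective morphism over $\overline{k}$. Extension of the ground field preserves and reflects surjectivity of morphisms. Hence $f_Q$ is surjective on $K$-points, and Theorem~\ref{t:cip} applies as before.
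\end{remark}

\section{Reversibility}
\label{s:rev}

\begin{proof}[Proof of Theorem~\ref{t:rev}]
It is enough to find a finite set $N \subset G$ such that, for all $c,c' \in A^G$,
\begin{equation}
\label{e:uniform}
\tau(c)\vert_N = \tau(c')\vert_N \quad \Longrightarrow \quad c(1_G) = c'(1_G).
\end{equation}
Indeed, $\tau^{-1}(d)(1_G)$ is then a function of $d\vert_N$, and $\tau^{-1}$ has the form~\eqref{e:local} because it commutes with left translations. A set $N$ that works for the restriction $\sigma$ also works for $\tau$, so we may assume that $G$ is countable.
\par
Take $p \colon V \to X$ as in Section~\ref{s:cip}, and regard $V(K)$ as an algebraic subset of some $K^n$. Since $\tau$ is injective, no $v,v' \in V(K)^G$ satisfy all the conditions
\[
p(v(1_G)) \neq p(v'(1_G)), \qquad \tau(p \circ v)(g) = \tau(p \circ v')(g) \quad (g \in G).
\]
The diagonal of $X \times X$ is locally closed, so each condition is a finite Boolean combination of polynomial equations in the coordinates of $v$ and $v'$. Write it as a conjunction of disjunctions. Replace each occurrence of an inequation $P \neq 0$ by $zP - 1 = 0$, with a new unknown $z$ (Rabinowitsch's trick), and then each disjunction of equations by the vanishing of a product. Adding the equations of $V$ for each $v(g)$ and $v'(g)$, we get a polynomial system in countably many unknowns with no solution in $K$.
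\par
These polynomials generate the unit ideal: otherwise a maximal ideal containing them would have residue field $K$ by Lemma~\ref{l:lang}, and would give a solution. Hence finitely many of them already have no common zero. So the conditions above remain inconsistent when $g$ is restricted to some finite set $N$. As $p$ is surjective on $K$-points, this is~\eqref{e:uniform}.
\end{proof}

\section{A counter-example}
\label{s:example}

Step~1 in the proof of Theorem~\ref{t:cip} is valid for every $X$ and $K$. Step~2 is not, as one sees by writing the usual counter-example to the Nullstellensatz over a countable field (cf.~\cite{lang}) as a cellular automaton.

\begin{example}
Let $K = \{a_n : n \in \Z\}$ be countable, let $G = \Z$, and let $X$ be affine $3$-space. For $c = (x,y,z) \in (K^3)^\Z$, put
\[
\tau(c)(n) \coloneqq \bigl(x(n+1) - x(n),\ y(n),\ (x(n) - y(n))z(n)\bigr),
\]
and let $d(n) \coloneqq (0,a_n,1)$. Solving~\eqref{e:system} over a field amounts to choosing a constant value $t$ for $x$ that differs from every $a_n$, and setting $y(n) = a_n$ and $z(n) = 1/(t-a_n)$. Each finite subsystem is therefore solvable over $K$, while the whole system is solvable over $K(t)$ but not over $K$. Thus Theorem~\ref{t:cip} fails without its hypothesis on $X$ or $K$. This $\tau$ is not injective, so the example does not decide whether Theorem~\ref{t:surj} needs that hypothesis.
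\end{example}

\appendix
\section{Valuations and algebraic varieties}
\label{s:background}

Here are the three classical results used above.

\begin{theorem}[Existence of places]
\label{t:place}
Every field extension $L$ of the algebraically closed field $K$ has a valuation ring $\OO \supset K$ that admits a $K$-algebra morphism $\OO \to K$.
\end{theorem}

\begin{proof}
By Zorn's lemma, $\Id_K$ has a maximal extension to a ring morphism $\OO \to K$ defined on a subring $\OO$ of $L$. Such a subring is a valuation ring of $L$ by \cite[Theorem~5.21]{am}.
\end{proof}

\begin{theorem}[Valuative criterion]
\label{t:valuative}
If $X$ is a complete variety over $K$ and $\OO \supset K$ is a valuation ring with field of fractions $L$, then the map $X(\OO) \to X(L)$ is bijective.
\end{theorem}

\begin{proof}
See \cite[Theorem~II.4.7]{hartshorne}.
\end{proof}

\begin{theorem}[Ax--Grothendieck]
\label{t:ax}
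Let $\varphi$ be a $K$-endomorphism of an algebraic variety $Y$ over $K$. If $\varphi$ is injective on $Y(K)$, then it is surjective, both on $Y$ and on $Y(K)$.
\end{theorem}

\begin{proof}
See \cite[Theorem and Corollary~1]{ax}. For a reference that allows $Y$ to be non-separated, use \cite[Proposition~10.4.11]{ega}: a radicial $K$-endomorphism of a $K$-scheme of finite type is surjective. The morphism $\varphi$ is radicial precisely when the diagonal immersion $Y \to Y \times_{\varphi,Y,\varphi} Y$ is onto. The image of this immersion contains all $K$-points, so it is dense and therefore open. Its closed complement has no $K$-point and is thus empty. Hence $\varphi$ is surjective. Its fiber over any $K$-point is then a non-empty variety, and so has a $K$-point.
\end{proof}

\end{document}
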